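\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\uMP}{\underline{\mathsf{MP}}}
\newcommand{\oMP}{\overline{\mathsf{MP}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

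\title{Effective Determinacy of Mean-payoff Games\\ with Partial Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-payoff games with partial observation are determined under
observation-based strategies, but their winner is undecidable. In this paper we
show that their value is nevertheless computable, with no restriction on the
game and for both the $\liminf$ and the $\limsup$ payoff. Approximating it is
\textsc{EXPtime}-complete, and both players have computable optimal strategies.
We also find the exact degree of each threshold problem. In particular, for
blind games the non-strict problem is undecidable with $\liminf$ and decidable
with $\limsup$. The main tool is a theorem stating that any strategy can be sped
up by any factor, with an error independent of that factor.
\end{abstract}

\section{Introduction}
In a mean-payoff game (MPG) two players, Eve and Adam, build an infinite path in
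a finite weighted graph. Eve wants its long-run average weight to be high and
Adam wants it to be low. Under full observation the game has a computable value
and both players have optimal positional strategies~\cite{em79}.

Much less is known when Eve sees only an observation of the current state.
Degorre et al.~\cite{ddgrt10} proved that the winner is undecidable for strict
thresholds, and for non-strict thresholds with the $\limsup$ payoff. Hunter,
Pauly, P\'erez and Raskin~\cite{hppr} settled the remaining case. They also
proved \emph{observable determinacy}: one of the players has a winning
observation-based strategy. Their argument rests on Borel determinacy, so it
says nothing about computing the value or the strategies, or about whether the
value is attained. Their algorithms apply to subclasses in which a cycle-forming
game has a winner.

Approximation has been achieved in special cases. For blind games, Daviaud,
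Guillon and Merlet~\cite{dgm17} approximate a closely related quantity, the
tropical joint spectral radius, in exponential space. They use the approximate
comparison of distance automata due to Colcombet and Daviaud~\cite{cd13}, which
is the closest precursor of our work. Akian et al.~\cite{agmm25} approximate
two-player matrix multiplication games under a strict positivity assumption.
Window objectives give decidable conservative approximations of the mean
payoff~\cite{cdrr15,hpr15}.

Our main result makes observable determinacy effective for all games.

\begin{theorem}[Effective determinacy]\label{thm:main}
Every MPG with partial observation $G$, defined with $\liminf$ or with
$\limsup$, has a value $\val(G)$ with the following properties.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item Both players have computable observation-based strategies that guarantee
exactly $\val(G)$.
\item Given $G$ and $\eps>0$ in binary, $\val(G)$ can be computed to within
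$\eps$ in exponential time. Distinguishing value $0$ from value $1$ is
\textsc{EXPtime}-hard.
\item Eve (for $\liminf$) and Adam (for $\limsup$) have $\eps$-optimal
strategies with memory $2^{\poly(1/\eps)}$, where the polynomial depends on $G$.
There is a $\liminf$ game in which Eve needs memory $2^{\Omega(1/\eps)}$.
\end{enumerate}
\end{theorem}

The running time in (ii) uses a recent preprint~\cite{openai26} that solves
turn-based stochastic games in quasi-polynomial time. Nothing else depends on
it. With Condon's bound~\cite{condon92} in its place, our algorithm puts the gap
problem in $\textsc{NEXPtime}\cap\textsc{coNEXPtime}$.

We then classify the exact problems; Table~\ref{tab:results} gives the results.
The blind non-strict problems are the non-strict non-universality problems for
limit-average automata, whose decidability is listed as open
in~\cite{boker26}. The answer turns out to depend on the payoff.

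\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Objective of Eve & Partial observation & Blind\\
\hline\hline
$\uMP>0$ or $\oMP>0$ & $\Sigma^0_1$-complete & $\Sigma^0_1$-complete\\
\hline
$\uMP\ge0$ & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
\hline
$\oMP\ge0$ & $\Pi^0_1$-complete & Decidable\\
\hline
\end{tabular}
\caption{Degrees of the threshold problems (Theorem~\ref{thm:threshold}).}
\label{tab:results}
\end{table}

\section{Preliminaries}
\paragraph*{Mean-payoff games}
An \emph{MPG with partial observation} $G=(Q,q_I,\Sigma,\Delta,w,\Obs)$ has
finite sets of states $Q$ and actions $\Sigma$, an initial state $q_I$, a total
transition relation $\Delta\subseteq Q\times\Sigma\times Q$, integer weights $w$
on $\Delta$, and a partition $\Obs$ of $Q$. It is \emph{blind} if $\Obs=\{Q\}$.
We write $d=|Q|$. Except in lower bounds, we divide all weights by an integer
$W$ so that they lie in $[-1,1]$.

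\paragraph*{Plays \& strategies}
At each step Eve picks an action and then Adam picks an observation. This
produces a letter of $A=\Sigma\times\Obs$, and a \emph{play} is a word in
$A^\omega$. A \emph{path} on $(\sigma_1,o_1)(\sigma_2,o_2)\dots$ is a sequence
$q_0q_1\dots$ with $(q_{i-1},\sigma_i,q_i)\in\Delta$ and $q_i\in o_i$. The
\emph{concrete paths} of a play are its paths from $q_I$. The mean payoffs
$\uMP$ and $\oMP$ of a path are the $\liminf$ and $\limsup$ of the average
weights of its prefixes.

All strategies are deterministic and observation-based. We identify a strategy
with the set $T\subseteq A^*$ of words consistent with it. If $u\in T$ then
$u^{-1}T=\{z\mid uz\in T\}$ is again a strategy. A player \emph{can force}
$U\subseteq A^*$ if, under some strategy, every play has a prefix in $U$. The
lengths of these prefixes can then be bounded, by K\"onig's lemma. Otherwise, by
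determinacy of reachability games, the opponent has a strategy disjoint from
$U$.

\paragraph*{Guarantees}
A strategy of Eve \emph{guarantees} $\nu$ if all concrete paths of all
consistent plays have mean payoff at least $\nu$. A strategy of Adam guarantees
$\nu$ if every consistent play has a concrete path of mean payoff at most $\nu$.
Such a strategy never announces an impossible observation, so it is also a
strategy in the sense of~\cite{hppr}. A strategy is \emph{$\eps$-optimal} if it
guarantees a number within $\eps$ of the value.

\paragraph*{Weighted matrices}
As in~\cite{cd13}, we pair matrices with lengths. An element $x$ of the monoid
$X$ consists of a real \emph{length} $|x|\ge0$ and a $Q\times Q$ matrix with
entries $x(p,q)\in[-|x|,|x|]\cup\{\infty\}$. In a product, lengths add and
matrices multiply in the $(\min,+)$ semiring. A word $u$ defines
$\sem u\in X$, of length $|u|$, where $\sem u(p,q)$ is the least weight of a
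path from $p$ to $q$ on $u$. Thus $\sem{uv}=\sem u\sem v$.

Let $\BB$ be the monoid of Boolean $Q\times Q$ matrices. The \emph{type}
$\tp(x)\in\BB$ records which entries of $x$ are finite, and
$\tp(u)=\tp(\sem u)$. For $s\in\BB$ let $[s]$ be the element of length $0$ and
type $s$. For $\lambda\ge0$ we obtain $\lambda x$ by scaling the length and the
finite entries, so $\lambda(xy)=(\lambda x)(\lambda y)$ and $0x=[\tp(x)]$. If
$x$ and $y$ have the same type, $\dist(x,y)$ is the largest difference between
their lengths or their corresponding finite entries. Otherwise it is $\infty$.
The following facts are immediate.
\begin{enumerate}[nolistsep,label=(M\arabic*),leftmargin=3em]
\item $\dist(xy,x'y')\le\dist(x,x')+\dist(y,y')$.
\item If $\tp(x)=\tp(y)$ then $\dist(x,y)\le|x|+|y|$. Hence, if
$\tp(b)s=\tp(b)$, then $\dist(xb,xb[s])\le2|b|$.
\item If $\dist(x,y)\le\delta|x|$ and $|x|,|y|>0$, then
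$\dist(x/|x|,y/|y|)\le2\delta$.
\end{enumerate}

\paragraph*{Idempotent types}
For an idempotent $e\in\BB$ let $X_e=\{g\mid\tp(g)=e,\ [e]g[e]=g\}$. For
$g\in X_e$ let $\diag(g)$ be the vector consisting of $|g|$ and the finite
diagonal entries of $g$. Note that $\|\diag(g)\|_\infty=|g|$. Long products of
one idempotent type are governed by their diagonals. This principle is also used
in~\cite{cd13}, and we need it in the following form.

\begin{lemma}\label{lem:diag}
Let $g_1,\dots,g_r\in X_e$ and $\alpha_i,\beta_i\ge0$. If
$\|\sum_{i\le j}(\alpha_i-\beta_i)\diag(g_i)\|_\infty\le B$ for all $j\le r$,
then $\dist(\prod_i\alpha_ig_i,\prod_i\beta_ig_i)\le4dB$.
\end{lemma}
\begin{proof}
Write $p\sim q$ if $e(p,q)=e(q,p)=1$. As $e$ is transitive, this is an
equivalence on the states with $e(q,q)=1$. Since $g=[e]g[e]$, every $g\in X_e$
is constant on $\Omega\times\Omega$ for each class $\Omega$.

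Take any $q_0,\dots,q_r$ with $e(q_{i-1},q_i)=1$ for all $i$, and compare its
weights in the two products. If $q_{i-1}\not\sim q_i$ then $q_{i-1}$ never
occurs again, so there are fewer than $d$ such steps. Each contributes at most
$|\alpha_i-\beta_i||g_i|\le2B$ to the difference. The other steps form at most
$d$ intervals, each within one class. An interval contributes a coordinate of
the difference of two partial sums, so at most $2B$. Finally, the lengths differ
by at most $B$.
\end{proof}

\section{Strategy Acceleration}
In this section we show that whatever a player can achieve slowly can also be
achieved, approximately, at any higher speed.

\begin{theorem}[Acceleration]\label{thm:acc}
For $0<\eps\le1$ there is a computable integer $F(\eps)$, with
$\log F(\eps)\le(2^{d^2}/\eps)^{O(d^2)}$, such that the following holds. For
every strategy $T$ of either player and every real $K\ge1$, the same player has
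a strategy $T'$ such that for each $u\in T'$ there is $u'\in T$ with
\[
\dist(\sem u,\sem{u'}/K)\le\eps|u|+F(\eps).
\]
\end{theorem}

We call $u$ the \emph{fast} word and $u'$ the \emph{slow} word. The idea is to
cut the fast word into blocks of idempotent type. Long blocks are accelerated by
induction. Short blocks cannot be, but they provide places where loops can be
inserted into or omitted from the slow word. We choose these loops so that
Lemma~\ref{lem:diag} applies.

The blocks have to be found as the play unfolds. For this we use Colcombet's
theorem on deterministic forward Ramseyan splits~\cite{colcombet07}, applied to
$\tp$. With $h=|\BB|=2^{d^2}$, it gives each word a \emph{level} in
$\{1,\dots,h\}$ so that the following holds. Let $x,xy,x',x'y'$ be prefixes of
one word, with $y,y'$ non-empty. If all four have level $k$, and no prefix
between them has a larger level, then
\begin{equation}\label{eq:split}
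\tp(y)\tp(y')=\tp(y).
\end{equation}

Let $\calL_k(v)$ be the set of words $u$ such that $vu_1$ has level at most $k$
for every non-empty proper prefix $u_1$ of $u$. Put
$\gamma=1/\lceil60h/\eps\rceil$. We prove the following statement by induction
on $k\le h$, for suitable integers $F_k$.
\begin{quote}
$(S_k)$ For all $v$, $T$ and $K\ge1$ there is a strategy $T'$ such that each
$u\in T'\cap\calL_k(v)$ has some $u'\in T$ with
$\dist(\sem u,\sem{u'}/K)\le24k\gamma|u|+F_k$.
\end{quote}
Words of $\calL_0(v)$ have length at most $1$, so $(S_0)$ holds with $T'=T$ and
$F_0=1$. The theorem follows from $(S_h)$, as $\calL_h(v)=A^*$.

Assume $(S_{k-1})$. Write $\eta=24(k-1)\gamma$ and $F=F_{k-1}$, and note that
$\eta+6\gamma\le1/2$. Set
\[
\ell=F/\gamma,\qquad t_0=8\ell/\gamma,\qquad c=(6/\gamma)^{d^2+1},\qquad
N=2^{2c/\gamma}t_0,\qquad n=400d^3N/\gamma^2 .
\]
Fix $v$. We only consider fast words in $\calL_k(v)$; outside this set the
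player moves arbitrarily.

\paragraph*{Blocks \& pieces}
A \emph{cut} is a non-empty prefix $u_1$ of the fast word such that $vu_1$ has
level $k$. A \emph{block} is the factor between two consecutive cuts. It is
\emph{short} if its length is at most $\ell$.

To \emph{follow $T$ at speed $\theta\ge1$} from a slow word $u'\in T$, the
player applies $(S_{k-1})$ to $u'^{-1}T$ and $\theta$ at the current position.
As long as the factor $y$ played has no cut in its interior, there is $y'$ with
$u'y'\in T$ and
\begin{equation}\label{eq:piece}
\dist(\sem y,\sem{y'}/\theta)\le\eta|y|+F.
\end{equation}
At the next cut, or earlier if we interrupt, the player appends $y'$ to $u'$ and
starts again. We call these factors $y$ \emph{pieces}. If $|y|\le\ell$ then
$|y'|\le3\theta\ell$.

\subsection{Excursions}
The first step removes the additive error. The price is that short fast words
may be matched at a speed lower than $K$.

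\begin{lemma}\label{lem:exc}
From any cut, and for any $T$ and $K\ge1$, the player can play a (possibly
infinite) \emph{excursion} such that for each non-empty prefix $z$ of it there
are $z'\in T$ and $\theta\in[1,K]$ with:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item $\dist(\sem z,\sem{z'}/\theta)\le(\eta+6\gamma)|z|$, and hence
$|z|/2\le|z'|/\theta\le2|z|$;
\item $\theta=K$ if $|z|>N$;
\item if the excursion ends with $z$, then it ends at a cut, and $z'$ has a
suffix of length at most $\gamma|z'|$ whose type is that of a block of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first $t_0$ steps the player plays $T$ itself, with $z'=z$ and
$\theta=1$. After that the player follows $T$ at speed $\theta$, with an
interruption at each \emph{checkpoint} $t_i=2^it_0$, $i\ge0$. The excursion ends
as soon as a completed piece is a short block.

Partition $\{x\in X\mid|x|\le2\}$ into at most $c$ \emph{cells} of diameter at
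most $\gamma$. At checkpoint $t_i$, unless the excursion has just ended, the
pair $(z',\theta)$ is changed by one of two rules.
\begin{itemize}[nolistsep]
\item If $\theta t_i\le Kt_0$, the player \emph{jumps}. Take the largest power
of two $\theta'$ with $\theta't_i\le Kt_0$ for which some $z''\in T$ has
$\sem{z''}/(\theta't_i)$ in the cell of $\sem{z'}/(\theta t_i)$. The new pair is
$(z'',\theta')$.
\item Otherwise, $\theta$ is replaced by $\min\{K,(1+\gamma)\theta\}$.
\end{itemize}
The cell exists because (a) holds inductively. The speed never decreases, so the
jumps occur at an initial segment of the checkpoints, during which $\theta$ is a
power of two. Each rule moves $\sem{z'}/\theta$ by at most $2\gamma t_i$.

For (a), let $t=|z|\ge t_0$. The changes at checkpoints cost at most $4\gamma t$
in total. There are at most $t/t_0$ checkpoints so far. A piece that is not the
last one and does not touch a checkpoint is a block longer than $\ell$. So the
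additive terms in~\eqref{eq:piece} sum to at most
$F(t/\ell+2t/t_0+1)\le2\gamma t$.

For (b), no cell is used in two jumps. Indeed, suppose the cell used at $t_i$
occurs again at a jump at $t_j>t_i$, reached at speed $\theta''\ge\theta'$. Then
$\theta''t_j/t_i>\theta'$ was a candidate at $t_i$, a contradiction. Hence the
second rule applies at some checkpoint $t_i$ with $i\le c$, where $\theta>K/2^c$.
After $c/\gamma$ applications of that rule we have $\theta=K$.

For (c), the slow image of the last piece has length at most $3\theta\ell$,
whereas $|z'|\ge\theta t_0/2=4\theta\ell/\gamma$.
\end{proof}

\subsection{Proof of the induction step}
We first describe a strategy for $n$ steps.

\paragraph*{Opening}
The player follows $T$ at speed $K$ until a short block is completed. All pieces
but the first and the last are longer than $\ell$. So after $t$ steps of the
opening the error is at most $(\eta+\gamma)t+2F$.

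Suppose the opening ends, with fast word $u_0$ and slow word $u_0'$. Let $e$ be
the type of the short block. By~\eqref{eq:split}, $e$ is idempotent, and every
factor between two cuts has a type $s$ with $es=e$ and $se=s$. Call a non-empty
word $z'$ a \emph{loop} if
\[
e\,\tp(z')=e\quad\text{and}\quad\dist(\sem{z'},\sem{z'}[e])\le2\gamma|z'|,
\]
and put $g(z')=[e]\sem{z'}[e]\in X_e$. By Lemma~\ref{lem:exc}(c) and (M2), the
slow word of a finished excursion is a loop.

\paragraph*{Main phase}
The player keeps a slow word $u'\in T$, initially $u_0'$, and a vector $D$,
initially $0$. The following step, which is in the spirit of Blackwell's
approachability strategy~\cite{blackwell56}, is repeated.
\begin{enumerate}[nolistsep]
\item If there is a loop $z'$ with $u'z'\in T$, $|z'|\le2NK$ and
$D\cdot\diag(g(z'))\ge0$, append it to $u'$ without playing anything. Let
$(\alpha,\beta)=(0,1/K)$.
\item Otherwise play an excursion for $u'^{-1}T$. Suppose it ends, with $z$,
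$z'$ and $\theta$. If $\theta=K$, append $z'$ to $u'$ and let
$(\alpha,\beta)=(1/K,1/K)$. If $\theta<K$, leave $u'$ unchanged and let
$(\alpha,\beta)=(1/\theta,0)$.
\end{enumerate}
In both cases add $(\alpha-\beta)\diag(g(z'))$ to $D$.

When $\theta<K$ we have $|z|\le N$ and $|z'|\le2N\theta$. Since case~1 did not
apply, $D\cdot\diag(g(z'))<0$. Thus every increment has a non-positive inner
product with the current $D$, and its maximum norm is at most $2N$.

Let $a$ and $b$ be the sums of these norms over the steps with $\beta=0$ and
with $\alpha=0$, respectively. Then $a\le2n$, and the length coordinate of $D$
is $a-b$. As $D$ has at most $2d$ coordinates,
\[
(a-b)^2\le\|D\|_2^2\le4dN(a+b).
\]
If $b>4n$, this gives $b^2/4\le6dNb$, so $b\le24dN\le4n$, a contradiction. Hence
$b\le4n$ at all times. In particular case~1, which adds at least $1/K$ to $b$,
cannot repeat forever. Moreover, at all times,
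\begin{equation}\label{eq:D}
\|D\|_\infty\le\sqrt{24dNn}\le\gamma n/(4d).
\end{equation}

\paragraph*{Correctness}
Consider a fast word $u=\bar uz$ of length at most $n$, where $z$ is the
unfinished excursion. Let $z_i',\alpha_i,\beta_i$ be the data of the finished
steps. Put $g_i=g(z_i')$ and $x_0=\sem{u_0'}/K$. We have
$\sum\alpha_i|z_i'|\le2n$ and $\sum\beta_i|z_i'|\le6n$. By (M2), we also have
$\dist(x_0,x_0[e])\le6\ell$. We pass from $\sem{\bar u}$ to $\sem{u'}/K$ in four
moves.
\begin{itemize}[nolistsep]
\item Replace $\sem{\bar u}$ by $x_0\prod_{\alpha_i>0}\alpha_i\sem{z_i'}$. This
costs at most $(\eta+6\gamma)|\bar u|+2F$.
\item Insert $[e]$ after $x_0$ and after each loop, at cost at most
$6\ell+4\gamma n$. Since $0g_i=[e]$, the result is $x_0[e]\prod_i\alpha_ig_i$.
\item Replace each $\alpha_i$ by $\beta_i$. By~\eqref{eq:D} and
Lemma~\ref{lem:diag} this costs at most $\gamma n$.
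\item Remove the factors $[e]$, at cost at most $6\ell+12\gamma n$. The result
is $\sem{u'}/K$.
\end{itemize}
If $z$ is non-empty, append to $u'$ the word $z'$ of Lemma~\ref{lem:exc}. This
costs at most $(\eta+6\gamma)|z|$ if $\theta=K$, and at most $3N$ otherwise, by
(M2). As $2F+12\ell+3N\le\gamma n$, the total error is at most
$\eta|u|+24\gamma n$. This bound also holds during the opening.

Restart the whole construction every $n$ steps, from the slow word reached. This
proves $(S_k)$ with $F_k=n$. Since $\log(F_k/F_{k-1})=O(c/\gamma)$, the bound on
$F(\eps)=F_h$ follows, and Theorem~\ref{thm:acc} is proved.\qed

\section{Optimal Strategies}\label{sec:opt}
We now prove Theorem~\ref{thm:main}(i). A play is divided into rounds, and of
each round we retain only which entries of its matrix are finite and which are
low. Finitely many strategies for this abstraction will suffice for all
thresholds and all round lengths. This is why the value is attained.

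\paragraph*{Marked matrices}
A \emph{marked matrix} is a type in which some of the entries equal to $1$ are
marked. Let $\MM$ be the set of these. For $x\in X$, let $\mk_\nu(x)$ be
$\tp(x)$ with the entries $x(p,q)<\nu|x|$ marked. A \emph{run} on
$\mu_1\mu_2\dots\in\MM^\omega$ is a sequence $q_0q_1\dots$ with $q_0=q_I$ and
$\mu_j(q_{j-1},q_j)=1$ for all $j$. The sequence $\mu_1\mu_2\dots$ is \emph{bad}
if it has a run in which
\begin{itemize}[nolistsep]
\item infinitely many steps are marked, when the payoff is $\uMP$;
\item all but finitely many steps are marked, when the payoff is $\oMP$.
\end{itemize}
A B\"uchi automaton with $2d$ states recognizes the bad sequences. So does a
deterministic parity automaton $\calD$ with $O(d)$ priorities, constructible in
time $2^{\poly(d)}$~\cite{piterman07}.

\begin{definition}
A \emph{plan} assigns a set $Z_s\subseteq\MM$ to each state $s$ in some set of
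states of $\calD$. This set contains the initial state, and with each $s$ it
contains the successors of $s$ under $Z_s$. Consider the infinite sequences in
which each letter belongs to the set assigned to the current state. The plan is
\emph{for Adam} if all of them are bad, and \emph{for Eve} if none is.
\end{definition}

\begin{lemma}\label{lem:plans}
Let $\calF$ be an upward-closed family of subsets of $\MM$, with $\MM\in\calF$
and $\emptyset\notin\calF$. Then Eve has a plan with $Z_s\in\calF$ for all $s$,
or Adam has a plan with $\MM\setminus Z_s\notin\calF$ for all $s$. A true
alternative can be found with $2^{\poly(d)}$ steps and membership queries to
$\calF$.
\end{lemma}
\begin{proof}
Consider the parity game on $\calD$ in which Eve picks $Z\in\calF$ and Adam
picks the next letter from $Z$. It is positionally determined~\cite{ej91}. A
positional winning strategy of Eve is a plan. Given one for Adam, let $Z_s$ be
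the set of his answers at $s$. Then $\MM\setminus Z_s\notin\calF$, since he
would have no answer to it. The winner is given by the usual fixed-point formula
over sets of states of $\calD$, of nesting depth $O(d)$. Its body only asks
whether the letters leading from a state into a given set form a member of
$\calF$.
\end{proof}

\paragraph*{Feasible plans}
A word $u$ \emph{fits} $\mu\in\MM$ \emph{at $\nu$} if it has the type of $\mu$
and
\begin{itemize}[nolistsep]
\item for Eve: $\sem u(p,q)\ge\nu|u|$ for all unmarked $(p,q)$;
\item for Adam: $\sem u(p,q)\le\nu|u|$ for all marked $(p,q)$.
\end{itemize}
A plan is \emph{$(\nu,m)$-feasible} if, for each of its states $s$, its owner can
force a word of length at least $m$ that fits an element of $Z_s$ at $\nu$. It
is \emph{$\nu$-feasible} if this holds for all $m\ge1$. Define the
\emph{horizon} $H(\eps)=\lceil4F(\eps/4)/\eps\rceil$.

\begin{lemma}\label{lem:stretch}
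Let $0<\eps\le1$. A $(\nu,H(\eps))$-feasible plan is $(\nu-\eps)$-feasible if it
is for Eve, and $(\nu+\eps)$-feasible if it is for Adam.
\end{lemma}
\begin{proof}
Suppose a player can force a set $U$ of words of length at least $H(\eps)$. For
$K\ge1$ let
\[
U_K=\{u'\mid\dist(\sem u,\sem{u'}/K)\le\eps|u|/2\text{ for some }u\in U\}.
\]
If the opponent had a strategy disjoint from $U_K$, Theorem~\ref{thm:acc} with
$\eps/4$ would turn it into one disjoint from $U$. So the player can force
$U_K$. Its words have length at least $K/2$. By (M3), $\sem{u'}/|u'|$ is within
$\eps$ of $\sem u/|u|$. As $K$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:exec}
If $\nu_k\to\nu$ and a plan is $\nu_k$-feasible for every $k$, then its owner
can guarantee $\nu$.
\end{lemma}
\begin{proof}
In round $j$ the owner chooses $k$ and $m$, forces a word of length at least $m$
that fits some $\mu_j\in Z_s$ at $\nu_k$, and updates $s$ by $\mu_j$. Call the
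round \emph{favourable} for a concrete path if the average weight of the path in
it is at least $\nu_k$ (for Eve) or at most $\nu_k$ (for Adam).

For Eve, every concrete path induces a run on $\mu_1\mu_2\dots$, and its
unmarked steps are favourable. For Adam, a run witnessing badness expands into a
concrete path, using paths of least weight, and its marked steps are favourable.
There are two cases.

\emph{Eve with $\uMP$, or Adam with $\oMP$.} On the paths just described, all
but finitely many rounds are favourable. Take $m=1$, and fix forcing strategies
for each $k$, with rounds of length at most $b_k$. Pass from $k$ to $k+1$ once
the play is longer than $kb_{k+1}$. Then $k\to\infty$, and a round starting at
time $t$ has length $o(t)$. So $\nu$ is guaranteed.

\emph{Eve with $\oMP$, or Adam with $\uMP$.} Infinitely many rounds are
favourable. If round $j$ starts at time $t$, take $k=j$ and $m=j(t+1)$. At its
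end the overall average is within $2/j$ of the average of the round. Again $\nu$
is guaranteed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $V_\exists$ and $V_\forall$ be the sets of $\nu$ for which Eve, respectively
Adam, has a $\nu$-feasible plan. By Lemma~\ref{lem:exec},
$V_\exists\subseteq(-\infty,1]$ and $V_\forall\subseteq[-1,\infty)$, and no
element of $V_\exists$ exceeds an element of $V_\forall$.

Fix $\nu$ and $\eps$. Let $\calF$ consist of the sets $Z$ for which Eve can
force a word $u$ of length exactly $H(\eps)$ with $\mk_\nu(\sem u)\in Z$. Finite
games are determined, so Lemma~\ref{lem:plans} gives:
\begin{equation}\label{eq:dich}
\text{some player has a plan that is $(\nu,H(\eps))$-feasible, using words of
length exactly $H(\eps)$.}
\end{equation}
By Lemma~\ref{lem:stretch}, $\nu-\eps\in V_\exists$ or $\nu+\eps\in V_\forall$.
It follows that $\sup V_\exists=\inf V_\forall$. We call this number $\val(G)$.
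There are finitely many plans, so a single plan for Eve is $\nu$-feasible for
all $\nu<\val(G)$. By Lemma~\ref{lem:exec} she can guarantee $\val(G)$. The same
argument applies to Adam.

For rational $\nu$ and $\eps$, a player as in~\eqref{eq:dich} can be found by
exhaustive search. So $\val(G)$ is a computable real, and we can compute
rationals $\nu_k$ that approach it strictly from either side. The plan is a
finite object, and the forcing strategies of Lemma~\ref{lem:exec} are finite
trees that can be found by search. Hence the optimal strategies are computable.
\end{proof}

\section{Approximating the Value}
The horizon $H(\eps)$ is doubly exponential, so the matrices that occur in a
round are too many to list. We will track them approximately, using
randomization and polynomially many bits. A round then becomes a stochastic game
of exponential size.

A \emph{reader} is a finite automaton over $A$ with rational transition
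probabilities. Each of its states, apart from an absorbing failure state,
displays an \emph{estimate} in $X$. Its input is \emph{adaptive}: each letter may
depend on all the states visited before.

\begin{proposition}\label{pro:reader}
Given $G$, $n\ge4$ and $0<\delta\le1/2$, one can build in time
$2^{\poly(|G|,\log(1/\delta),\log\log n)}$ a reader with the following property.
On any adaptive input of length $n$, with probability at least $3/4$, after each
prefix $u$ it displays an estimate $x$ with $\dist(\sem u,x)\le\delta|u|$.
\end{proposition}

We recall some facts on finite monoids~\cite{pin}. Write $s\ge_\calJ t$ if
$t\in\BB s\BB$. If $st$ is $\calJ$-equivalent to $s$ then $st\BB=s\BB$, and if it
is $\calJ$-equivalent to $t$ then $\BB st=\BB t$. If $s$ is $\calJ$-equivalent to
an idempotent then $s\BB=e\BB$ for some idempotent $e$.

The \emph{depth} of a word $u$ is the largest $r$ for which there are idempotents
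$e_1>_\calJ\dots>_\calJ e_r\ge_\calJ\tp(u)$. It is at least $1$, and a factor of
$u$ has no larger depth. Jecker~\cite[Theorems~1 and~2]{jecker21} proved that
such chains have length at most $L=(d^2+d+2)/2$, and that every sequence of
$R=|\BB|^{4L}$ types has a non-empty factor with idempotent product. We argue by
induction on depth, as Gimbert, Mascle and Totzke do in their factorization
theorem~\cite{gmt25}. The sampling step adapts the idea of approximate
counting~\cite{morris78}.

\begin{proof}[Proof of Proposition~\ref{pro:reader}]
Let $\gamma=\delta/(CdL)$ for a large absolute constant $C$, and let
$\Lambda=\lceil\gamma^{-2}\ln(16dLn^2)\rceil$. For $r=0,\dots,L$ we build a
reader for the words that are empty or have depth at most $r$. For $r=0$ there
is nothing to do. Each step from $r-1$ to $r$ will add $O(d\gamma)$ to the
relative error.

\paragraph*{Stored products}
Each product that we store will have at most $P=O(R+\Lambda\log n)$ factors. We
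keep it in floating point, with one common exponent and mantissas of
$O(\log(P/\gamma))$ bits. After each multiplication we round the length up and
the entries towards zero. By (M1), the stored version of a product $y$ is then
within $\gamma|y|$ of $y$. Types are exact. The reader fails if a number of
factors exceeds $P$ or a length exceeds a suitable constant times $n$. The
analysis below shows that this does not happen on the event of probability $3/4$
that it considers.

\paragraph*{Blocks \& stretches}
Cut the input into \emph{blocks}, ending each as soon as it is non-empty and has
depth $r$. A fresh copy of reader $r-1$ handles the current block without its
last letter. Multiplying by that letter gives an estimate of the block, of
length at least $1$. By (M1), it suffices to approximate the product of these
estimates.

Collect the blocks into \emph{stretches}. A new block of type $b$ joins the
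current stretch, of type $s$, if $s$, $b$ and $sb$ are all $\calJ$-equivalent to
one idempotent. Otherwise it starts a new stretch.

There are fewer than $2R$ stretches. If not, pair them up consecutively. Some
consecutive pairs then have an idempotent product $f$, of depth at most $r$. Each
block $b$ inside satisfies $e_r\ge_\calJ b\ge_\calJ f$ for some chain
$e_1>_\calJ\dots>_\calJ e_r$. As $f$ cannot extend this chain, $b$ is
$\calJ$-equivalent to $f$. So is every product of consecutive blocks inside. The
first block of the second stretch of a pair would therefore have joined the first
stretch, a contradiction.

We can thus store the product of the estimates of the finished stretches. It
remains to estimate a single stretch.

\paragraph*{Groups}
Divide the stretch into \emph{groups}, and store the product of the current
group. A block closes the group if its estimate has length at most $\gamma$ times
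the stored length before it. Every other block multiplies that length by at least
$1+\gamma$, so a group has $O(\gamma^{-1}\log n)$ blocks.

Suppose $m\ge1$ groups are closed. Let $y_j$ be the exact product of the block
estimates in group $j$, let $\hat y_j$ be its stored version, and let
$s_j=\tp(y_1\cdots y_j)$. By the facts recalled above, there is an idempotent $e$
with $e\BB=s_j\BB$ for all $j$. So $es_j=s_j$, and we can choose $\bar s_j$ with
$s_j\bar s_j=e$ and $\bar s_je=\bar s_j$. The type $b$ of the block closing group
$j$ lies in $\BB s_j$, so $b\bar s_js_j=b$. By (M2),
$\dist(y_j,y_j[\bar s_j][s_j])\le4\gamma|y_j|$. Hence, up to a relative error
$O(\gamma)$, the product $y_1\cdots y_m$ equals
\begin{equation}\label{eq:groups}
\hat y_1[\bar s_1]\;g_2\cdots g_m\;[s_m],\qquad\text{where }
g_j=[s_{j-1}]\,\hat y_j\,[\bar s_j]\in X_e .
\end{equation}

\paragraph*{Sampling}
The reader keeps a threshold $\tau$, initially $1$. It \emph{keeps} $g_j$ with
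probability $p_j=\min\{1,|g_j|/\tau\}$, and doubles $\tau$ after every $\Lambda$
kept elements. Let $\beta_j=1/p_j$ if $g_j$ is kept, and $\beta_j=0$ otherwise.
The reader stores $\prod_j\beta_jg_j$, starting from $[e]$ and multiplying only
by kept elements. It uses this in place of $g_2\cdots g_m$
in~\eqref{eq:groups}, and multiplies by the open group to estimate the stretch.

Let $\tau_j$ be the threshold used for $g_j$, and put
\[
t_j=\sum_{2\le i\le j}|g_i|,\qquad\hat t_j=\sum_{2\le i\le j}\beta_i|g_i|,\qquad
D_j=\sum_{2\le i\le j}(\beta_i-1)\diag(g_i).
\]
Fix a power of two $\tau^*$, a coordinate and a sign. Let $Y_j$ be the
corresponding signed increment of $D_j$ while $\tau_j\le\tau^*$, and $0$
afterwards. Given the past and $g_j$, it has mean $0$, absolute value at most
$\tau^*$ and variance at most $\tau^*|g_j|$. Since $\exp(y)\le1+y+y^2$ for
$|y|\le1$, the process
\[
\exp\Big(\frac{\gamma}{\tau^*}\sum_{i\le j}Y_i-\frac{\gamma^2}{\tau^*}t_j\Big)
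\]
is a non-negative supermartingale starting at $1$. So it ever exceeds
$\exp(\gamma^2\Lambda)$ with probability at most $\exp(-\gamma^2\Lambda)$.

Take a union bound over at most $Ln$ stretches at all levels, $n$ values of
$\tau^*$, and $4d$ signed coordinates. With probability at least $3/4$ we then
always have $\|D_j\|_\infty\le\gamma t_j+\gamma\Lambda\tau_j$.

If $\tau_j=1$ then $D_j=0$. Otherwise $\Lambda$ elements were kept at threshold
$\tau_j/2$, so $\Lambda\tau_j\le2\hat t_j$. The length coordinate then gives
$\hat t_j\le2t_j$, and so $\|D_j\|_\infty\le5\gamma t_j$. By
Lemma~\ref{lem:diag}, sampling costs at most $20d\gamma t_m$. Also $\tau_j=O(n)$,
so only $O(\Lambda\log n)$ elements are kept.

\paragraph*{Size}
Each level stores a constant number of types, counters and floating-point
products, and the exponent of $\tau$. This takes
$\poly(d,\log(1/\delta),\log\log n)$ bits. All computations in $\BB$ take time
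$2^{\poly(d)}$, and the transition probabilities have
$\poly(d,\log(1/\delta),\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\eps\le1$ and $m=H(\eps)$. Build the reader for $n=4m$ and $\delta=\eps/2$.
As $\log\log n$ is polynomial, this takes exponential time. Fix a rational $\nu$
and consider the following turn-based stochastic game. The players produce
letters, which the reader reads. The game stops when the estimate $x$ has length
at least $2m$, and its \emph{outcome} is $\mk_\nu(x)$. Let $\calF$ consist of the
sets $Z$ for which Eve can obtain an outcome in $Z$ with probability at least
$1/2$. Put
\[
U(Z)=\{u\mid|u|\ge m,\text{ and }\dist(\sem u,x)\le\delta|u|\text{ for some $x$
with }\mk_\nu(x)\in Z\}.
\]
Whatever the players do, with probability at least $3/4$ the game stops after
between $m$ and $4m$ letters, with an accurate estimate. So $\calF$ satisfies the
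hypotheses of Lemma~\ref{lem:plans}.

A strategy of Adam disjoint from $U(Z)$ holds the probability of an outcome in
$Z$ to at most $1/4$. So Eve can force $U(Z)$ when $Z\in\calF$. A strategy of Eve
disjoint from $U(Z)$ gives an outcome in $\MM\setminus Z$ with probability at
least $3/4$. So Adam can force $U(Z)$ when $\MM\setminus Z\notin\calF$. By (M3),
the words of $U(Z)$ fit elements of $Z$ at $\nu-\eps$ for Eve and at $\nu+\eps$
for Adam. By Lemmas~\ref{lem:plans} and~\ref{lem:stretch}, exponentially many
queries to $\calF$ therefore establish $\val(G)\ge\nu-2\eps$ or
$\val(G)\le\nu+2\eps$. Doing this for all multiples $\nu$ of $\eps$ in $[-1,1]$
locates $\val(G)$ to within $5\eps$.

Each query asks whether a turn-based stochastic reachability game, with rational
probabilities in binary, has value at least $1/2$. For a game of encoding length
$S$ this is decidable in time $2^{O(\log^2S)}$~\cite{openai26}. Here $S$ is
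exponential, and so is the total time.

For hardness, deciding whether Eve can surely reach a set of states under partial
observation is \textsc{EXPtime}-hard~\cite{cdhr07}. Make these states absorbing
with weight $1$, and give all other transitions weight $0$. The value is $1$ if
she can, and $0$ otherwise.
\end{proof}

\section{Memory Requirements}
The exponential dependence on $1/\eps$ in Theorem~\ref{thm:acc} comes from the
checkpoints of Lemma~\ref{lem:exc}. The example below shows that some such
dependence is unavoidable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Consider $\uMP$. Apply~\eqref{eq:dich} with $\nu=\val(G)-\eps$ and horizon
$n=H(\eps/2)$. The plan cannot be Adam's, since he would then guarantee
$\val(G)-\eps/2$. So it is Eve's. By the first case of Lemma~\ref{lem:exec}, she
guarantees $\nu$ by playing it with rounds of length $n$. She only has to remember
the state of $\calD$ and $\sem u$, where $u$ is the current part of the round.
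This takes $|\calD|\,n\,(2nW+2)^{d^2}=2^{\poly(1/\eps)}$ memory states. The case
of Adam and $\oMP$ is symmetric.

\paragraph*{The lower-bound game}
There are two observations, $\{q_I\}$ and the rest. In an \emph{episode}, which
starts at $q_I$, Eve plays $z_1\#z_2\#\dots$ with $z_i\in\{a,b\}^*$. Let $t_i$ be
the number of actions up to and including the $i$-th $\#$, and let $s_i$ be the
number of $a$'s among them, with $s_0=t_0=0$.
\begin{itemize}[nolistsep]
\item On the $i$-th $\#$, Adam may end the episode by announcing $\{q_I\}$. Two
paths return to $q_I$, of weights $t_i-2t_{i-1}$ and $2s_{i-1}-s_i$. They are
realized by guessing where $z_i$ starts.
\item Right after the $i$-th $\#$, Eve may end the episode by playing $\$$. One
path returns, of weight $2s_i-t_i$.
\item One further path has weight $-1$ at every step, for as long as the episode
lasts.
\end{itemize}
A misplaced $\$$ leads to a sink of weight $-1$. Other missing transitions lead
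to a sink of weight $1$.

For $k\ge2$, Eve can play $t_i=2^{i+2}k$ and $s_i=2^{i+1}i$ for $1\le i\le k$,
followed by $\$$. Every episode then has average weight at least $-1/(2k)$. So
the value is at least $0$.

Now let a strategy with memory $m$ guarantee $-\eps$, where $\eps\le1/4$. From
some memory state reachable at the start of an episode, all possible episodes
have average weight at least $-\eps$ on all returning paths. Otherwise Adam could
fix one violating episode for each such state and concatenate them. Let Adam
never interrupt from this state. Eve must then play $\$$, say after the $j$-th
$\#$. As the observation is constant, she does so within $m+1$ steps.

For $i\le j$ we have $2t_{i-1}\le(1+\eps)t_i$ and $s_i\le2s_{i-1}+\eps t_i$. Put
$x_i=s_i/t_i$ and $x_0=0$. Then $1+x_i\le(1+\eps)(1+x_{i-1})$. The weight on $\$$
gives $x_j\ge1/2-\eps\ge1/4$, so $j\ge\ln(5/4)/\eps$. Thus
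$m\ge t_j\ge(8/5)^{j-1}=2^{\Omega(1/\eps)}$.
\end{proof}

\section{Threshold Problems}
A \emph{threshold problem} asks whether Eve has a strategy under which all
concrete paths have mean payoff $>0$, or under which all have mean payoff $\ge0$.

\begin{theorem}[Winner determination]\label{thm:threshold}
The threshold problems have the degrees shown in Table~\ref{tab:results}.
\end{theorem}

By Theorem~\ref{thm:main}(i), the two questions are equivalent to $\val(G)>0$ and
$\val(G)\ge0$. As the value is computable from $G$, they lie in $\Sigma^0_1$ and
$\Pi^0_1$ respectively. It remains to prove the lower bounds and the decidable
case.

\subsection{Lower bounds}
The first two reductions are variants of those in~\cite{ddgrt10,hppr}, included
for completeness. The third is new.

Let $\calA$ be a finite automaton with integer transition and final weights. Let
$\calA(z)$ be the least weight of an accepting run on $z$. We define a blind game
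$G(\calA)$ whose actions are the letters of $\calA$ and a new action $\#$. From
$q_I$, a concrete path follows a run of $\calA$. If the run is accepting when $\#$
is played, the path returns to $q_I$ and collects the final weight. An additional
non-accepting run has weight $-1$ on every letter, so Eve must play $\#$
infinitely often. Missing transitions lead to a sink of weight $1$.

\paragraph*{Strict thresholds}
It is $\Sigma^0_1$-hard to decide whether $\calA(z)\ge1$ for some
$z$~\cite{abk11,dgm17}. Add to $\calA$ a run on every word, with transition
weights $0$ and final weight $1$. If such a $z$ exists then $(z\#)^\omega$ shows
that $\val(G(\calA))>0$. Otherwise fix $k$. Between consecutive $\#$'s, use the new
run on words longer than $k$, and a run of weight at most $0$ on the others. This
gives $\oMP\le1/k$. So the value is at most $0$ for both payoffs.

\paragraph*{Non-strict thresholds}
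Take a deterministic counter machine, started with empty counters. Each
transition states which counters are zero and changes each counter by at most
$1$. The halting state has no outgoing transition. We may assume that the counters
are $o(t)$ at time $t$, by moving each counter to a spare one and back after every
step.

Eve's actions are the transitions. One that does not start at the current control
state leads to a sink of weight $-1$. For each counter, two hidden paths accumulate
its value $v$ and $-v$. If the action claims $v=0$, the path with $-v$ can return
to $q_I$ with weight $0$. If it claims $v>0$, the path with $v$ can return with
weight $-1$. Eve observes only these returns.

If the machine halts, Adam announces a return at the first false claim. This
yields the sink, or a concrete path made of negative cycles of bounded length. So
the value is negative. If it does not halt, Eve simulates it honestly after each
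return. Then all cycles are non-negative and the unfinished one has weight
$-o(t)$ at worst, so the value is at least $0$. This holds for both payoffs.

\paragraph*{Blind games with $\uMP\ge0$}
Now Adam cannot interrupt, so an early lie has to cost a constant fraction of an
arbitrarily long simulation. We achieve this by halving the unit of measurement
at every step. Take a two-counter machine. Call a word \emph{well formed} if it
has the form
\[
z=\prod_{i=0}^{k}\delta_i\,\mathtt{u}^{U_i}\,\mathtt{a}_1^{A_{i,1}}\,
\mathtt{a}_2^{A_{i,2}},
\]
where all $U_i\ge1$ and the transitions $\delta_0\dots\delta_k$ form a path of the
control graph from the initial state. Let $c_{i,j}$ be the change that $\delta_i$
makes to counter $j$. Let $E(z)\ge1$ be the largest of the following numbers:
\begin{itemize}[nolistsep]
\item $U_k$, \ $|z|-8U_0$, \ $A_{0,1}$ and $A_{0,2}$;
\item $|2U_{i+1}-U_i|$ and $|2A_{i+1,j}-A_{i,j}-c_{i,j}U_i|$, for $i<k$;
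\item $A_{i,j}$ if $\delta_i$ claims that counter $j$ is zero, and $U_i-A_{i,j}$
otherwise.
\end{itemize}
An automaton can guess one of these linear forms and evaluate it. So there is
$\calA$ with $\calA(z)=-E(z)$ for well-formed words and $\calA(z)=-|z|-1$ for all
others.

Let $v_{i,j}\le i$ be the true value of counter $j$ after $i$ steps. Suppose the
machine does not halt. Take its first $k+1$ transitions, with $U_i=2^{k-i}$ and
$A_{i,j}=v_{i,j}U_i$. Then $|z|\le\sum_i(2+2i)U_i\le8U_0$ and $E(z)=1$. The play
$(z\#)^\omega$ guarantees $-1/(|z|+1)$. As $k$ is arbitrary,
$\val(G(\calA))\ge0$.

Suppose the machine halts after $r$ steps. Let $z$ be well formed and $E=E(z)$,
and assume $U_0>2^{r+2}E$. By induction on $i$,
\[
|U_i-2^{-i}U_0|\le E,\qquad|A_{i,j}-2^{-i}U_0v_{i,j}|\le2E,
\]
and $\delta_i$ is the true transition. Indeed, a false claim would make a number
of the third kind at least $2^{-i}U_0-3E>E$. Hence $k<r$ and
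$U_k\ge2^{-k}U_0-E>E$, a contradiction. So $U_0\le2^{r+2}E$, which gives
$|z|+1\le8U_0+E+1\le2^{r+6}E$. Every play thus has a concrete path with
$\uMP\le-2^{-r-6}$.

\subsection{Decidability of blind limsup games}
Let $G$ be blind, with payoff $\oMP$. We show that $\val(G)\ge0$ is also in
$\Sigma^0_1$, and hence decidable. The certificates resemble the stabilizations
used by Simon for the limitedness problem~\cite{simon94}.

Make $\MM$ a semigroup. Types multiply, and $(p,q)$ is marked in $\mu\mu'$ if, for
some $r$, $(p,r)$ is marked in $\mu$ and $(r,q)$ is marked in $\mu'$. For a
non-empty word $y$ of idempotent type, let $y^\sharp$ be $\tp(y)$ with $(p,q)$
marked exactly when $\inf_k\sem{y^k}(p,q)=-\infty$. This can be computed by
searching for negative cycles. Let $\calS\subseteq\MM$ be generated by all
$y^\sharp$ and by the fully marked types of letters. The elements of $\calS$ can be
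enumerated from $G$.

\begin{lemma}\label{lem:forest}
There are $c,C>0$ such that every non-empty word $u$ has some $\mu\in\calS$ of the
same type with $\sem u(p,q)\le C-c|u|$ for all $(p,q)$ marked in $\mu$.
\end{lemma}
\begin{proof}
By the factorization forest theorem~\cite{simon90}, every word is built from
letters by a bounded nesting of binary products and of products whose factors all
have the same idempotent type. We use induction on this nesting, and let the
constants change at each step. Letters and binary products are immediate.

Let $u=u_1\cdots u_m$, where all $u_i$ have idempotent type $e$ and satisfy the
claim with $c,C$. Call $u_i$ \emph{long} if $|u_i|>\ell:=2C/c$, and \emph{short}
otherwise. For a sequence of long factors, the product of their marked matrices
satisfies the claim with constants $c/2$ and $0$. So, at the cost of two more
binary products, we may assume that $m\ge2$ and that $u_1$ and $u_m$ are short.

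Let $\pi$ be the product of all elements of $\calS$ of type $e$, in some order,
and let $\mu=\pi^d$. Suppose $(p,q)$ is marked in $\mu$. A marked walk across the
$d$ copies of $\pi$ repeats a state at their boundaries. Let $\Omega$ be the
$\sim$-class of that state, as in Lemma~\ref{lem:diag}. Then $e(p,r)=e(r,q)=1$ for
all $r\in\Omega$, and every element of $\calS$ of type $e$ has a marked entry in
$\Omega\times\Omega$. Hence:
\begin{enumerate}[nolistsep,label=(\arabic*)]
\item a sequence of long factors, of total length $t$, has a path from $\Omega$ to
$\Omega$ of weight at most $-ct/2$;
\item the powers of any non-empty word of type $e$ have paths from $\Omega$ to
$\Omega$ of arbitrarily low weight.
\end{enumerate}

Delete from $u$ every maximal sequence of long factors of total length at least
$16\ell/c$. The remaining word $v$ is a product of factors of type $e$ and of length
at most $\ell'=\max\{\ell,16\ell/c\}$. Restrict their matrices to
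$\Omega\times\Omega$. This respects products and makes all entries finite. Multiply
the zero row vector by any sequence of such matrices. The entries of the result lie
in $\frac1W\mathbb Z$ and differ by at most $2\ell'$. Up to additive constants,
these vectors are therefore the vertices of a finite graph. Its edges are labelled
by the possible factors and weighted by the change in the least entry.

A cycle of weight $\lambda$ labelled $y$ has $\sem{y^k}=k\lambda+O(1)$ on
$\Omega\times\Omega$. So $\lambda<0$ by (2). It follows that $v$ has a path of
weight at most $C'-c'|v|$ that is in $\Omega$ at all factor boundaries, where
$c',C'>0$ do not depend on $u$.

Reinsert the deleted sequences, using the paths from (1). Each requires rerouting
within the two adjacent short factors. This costs at most $4\ell$, which is at most
$c/4$ times the length of the sequence. Finally, reroute within $u_1$ and $u_m$ so
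as to start at $p$ and end at $q$. We obtain
$\sem u(p,q)\le C'+4\ell-\min\{c',c/4\}|u|$.
\end{proof}

\begin{proposition}
We have $\val(G)\ge0$ if and only if there are $\mu,\mu'\in\calS$ such that the
sequence $\mu\,\mu'\mu'\dots$ is not bad.
\end{proposition}
\begin{proof}
Given such a pair, expand the sequence into generators of $\calS$. It is still not
bad. Eve plays each letter as it is, and each $y^\sharp$ as a power $y^k$, with $k$
so large that the share of the earlier steps tends to $0$. Every concrete path
crosses infinitely many unmarked entries. These belong to finitely many generators
$y^\sharp$, so the weights of the corresponding parts of the path are bounded from
below. Hence $\oMP\ge0$.

Suppose there is no such pair. Take $n$ with $C-cn\le-1$ in
Lemma~\ref{lem:forest}. Cut any play into words of length $n$, and let
$\mu_1\mu_2\dots$ be their marked matrices. By Ramsey's theorem, this sequence can
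be grouped into products $\mu,\mu',\mu',\dots$ in $\calS$. The grouped sequence is
bad, and hence so is $\mu_1\mu_2\dots$. This gives a concrete path with
$\oMP\le-1/n$. So $\val(G)<0$.
\end{proof}

The condition in this proposition is semi-decidable. This completes the proof of
Theorem~\ref{thm:threshold}.

\end{document}
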